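\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tp}{T_{\mathrm{p}}}

\begin{document}

\title{Adaptive Radar Detection in Homogeneous plus Structured Interference: The Maximal Invariant for Every Sample Size and the Power It Loses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study adaptive detection of a double-subspace signal in Gaussian disturbance with unknown covariance and structured deterministic interference. Ciuonzo, De Maio and Orlando found a Maximal Invariant Statistic (MIS) for this problem when the sample covariance is invertible. We obtain the MIS and its likelihood ratio for every sample size. We then determine whether anything is lost by using it, when signal and interference do not fill the observation space. If the signal subspace has dimension at least two and the sample covariance is invertible, \emph{every} detector based on the MIS is strictly outperformed, over any prescribed compact range of signal strengths, by a detector with the same constant false alarm rate. This holds even for a point-like target. The range can be extended down to zero for all detectors except the locally best ones. Finally, for any number of training samples, we give a necessary and sufficient condition for the MIS to attain the best worst-case probability of detection.
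\end{abstract}

\section{Introduction}

\subsection{Motivation and Related Works}

\IEEEPARstart{I}{nvariance} is the usual route to adaptive detectors with a Constant False Alarm Rate (CFAR). One finds a group that preserves the testing problem, computes a MIS, and designs detectors as functions of it. This was done for point-like targets in \cite{Bose}, for subspace signals in \cite{Raghavan}, and for subspace interference in \cite{DeMaio}.

Ciuonzo, De Maio and Orlando \cite{PartI} unified these results. Their model, I-GMANOVA, adds structured interference to the Generalized Multivariate Analysis of Variance (GMANOVA) model of \cite{Kelly}. Their main result \cite[Prop.~1]{PartI} is that a certain pair of matrices is a MIS, provided there are at least as many training vectors as channels. The detectors of \cite{PartII}, including the Generalized Likelihood Ratio Test (GLRT) and the Rao and Wald tests, are functions of this pair.

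Two questions remain. The first is what the MIS becomes with fewer training vectors. The second is whether a designer who only requires the CFAR property may restrict attention to it. A remark in \cite{PartI} asserts that all CFAR tests are functions of the MIS. This does not follow from invariance, and we show that the CFAR tests left out can be uniformly better. General relations between invariance and the CFAR property are studied in \cite{Ghobadzadeh}.

The closest results on the second question concern real-valued GMANOVA. Giri \cite{Giri} and Kariya \cite{Kariya} obtained invariant tests that are minimax in a limiting sense, such as vanishing signal strength. Marden and Perlman \cite{MP} and Marden \cite{Marden} characterized the tests that are admissible \emph{among invariant tests}. We compare invariant tests with non-invariant ones at finite signal strength. The idea of passing to the triangular subgroup goes back to Stein's examples for covariance problems; see \cite{Eaton}. Giri, Kiefer and Stein \cite{GKS} used it to turn the minimax problem for Hotelling's test into an integral equation for a prior, which they solved in the first nontrivial case. We use the same reduction. Our main technical result is that, in the presence of a signal-free channel, the resulting equation has no compactly supported solution for any invariant test.

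\subsection{Summary of the Contributions and Paper Organization}

Our results are the following.
\begin{itemize}
\item We find a MIS with no condition on the sample size (Theorem~\ref{thm:mis}), and its likelihood ratio for all ranks (Proposition~\ref{prop:lr}). The MIS of \cite{PartI} is a special case.
\item Suppose that there is a signal-free channel and the signal subspace has dimension at least two. For all sample sizes allowed in \cite{PartI}, every function of the MIS is uniformly outperformed on every compact range of signal strengths. One additional rank-one matrix suffices to build the better CFAR detector. We also determine exactly when the range may start at zero (Theorem~\ref{thm:dom}).
\item For any number of training samples, and with a signal-free channel, we determine exactly when the MIS attains the maximin probability of detection at a given induced maximal invariant (Theorem~\ref{thm:maximin}). With few samples the loss can be arbitrarily close to total.
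\end{itemize}

Sec.~\ref{sec:problem} states the problem. Secs.~\ref{sec:mis} and \ref{sec:law} give the MIS and its law. Sec.~\ref{sec:loss} contains the results on power, Sec.~\ref{sec:special} treats special cases, and Sec.~\ref{sec:end} lists what remains open. All proofs are in the Appendices.

\emph{Notation} - Vectors in $\C^K$ and $\C^M$ are rows. We write $A^\dagger$, $A^+$ and $\|A\|$ for the conjugate transpose, the pseudoinverse and the Frobenius norm. The unitary group is $\mathcal U(K)$, and $(a)_j=a(a+1)\cdots(a+j-1)$. Expectation under $\mathcal H_0$ is $\E_0$. We identify $\C^M$ with the first $M$ coordinates of $\C^K$, and pad matrices with zeros accordingly.

\section{Problem Formulation}\label{sec:problem}

We use the canonical form of \cite[Sec.~II]{PartI}. The data matrix $Z\in\C^{N\times K}$ has independent proper complex Gaussian columns with a common unknown covariance $R>0$, and
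\begin{equation}
Z=\begin{bmatrix}Z_c&Z_{c,\perp}\end{bmatrix},\qquad
\E Z_c=\begin{bmatrix}B_t\\ B\\ 0\end{bmatrix},\qquad \E Z_{c,\perp}=0 .
\end{equation}
The interference $B_t\in\C^{t\times M}$ and the signal $B\in\C^{r\times M}$ are unknown. We test $\mathcal H_0:B=0$ against $\mathcal H_1:B\ne0$. Put
\begin{equation}
J=t+r,\qquad q=N-J,\qquad n=N-t=q+r,\qquad m=K-n .
\end{equation}
Thus $q$ is the number of signal-free channels. Subscripts $1,2,3$ refer to the row blocks of sizes $t,r,q$.

A sufficient statistic is $(Z_c,S_c)$, where $S_c=Z_{c,\perp}Z_{c,\perp}^\dagger$. Their blocks are denoted by $Z_i$ and $S_{ij}$. The last $n$ rows of $Z_c$ form $Z_{23}$, and the last $n$ rows and columns of $S_c$ form $S_2$. The group $\mathcal L$ of \cite{PartI} acts by
\begin{equation}
(Z_c,S_c)\mapsto(GZ_c+F,\;GS_cG^\dagger),
\end{equation}
where $G$ is invertible and block upper triangular, and $F$ vanishes outside its first $t$ rows. On the raw data the action is $Z\mapsto GZ+[F\;\,0]$. The induced maximal invariant and the Signal-to-Interference-plus-Noise Ratio (SINR) are
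\begin{equation}
\Tp=B^\dagger R_{2.3}^{-1}B,\qquad \delta=\Tr\Tp,\qquad\text{where } R_{2.3}=R_{22}-R_{23}R_{33}^{-1}R_{32}.
\end{equation}

A \emph{detector} is a measurable function of $Z$ with values in $[0,1]$. Its expectation is called $P_{fa}$ under $\mathcal H_0$ and $P_d$ under $\mathcal H_1$. It has \emph{level} $\alpha$ if $P_{fa}\le\alpha$ for all $(B_t,R)$, and it is CFAR if $P_{fa}$ does not depend on $(B_t,R)$. Throughout, $0<\alpha<1$.

\section{Maximal Invariant Statistic}\label{sec:mis}

\subsection{A chain of row spaces}

Number the $r$ signal rows of $Z$ from the bottom upwards. For $0\le i\le r$, let $\V_i\subset\C^K$ be the span of the last $q+i$ rows of $Z$, that is, of the signal-free rows and signal rows $1,\dots,i$. Let $\Pi_i$ be the orthogonal projector onto $\V_i$, and let $D_i$ be its leading $M\times M$ block. Each $D_i$ and each $\dim\V_i$ is a function of $(Z_c,S_c)$. For instance,
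\begin{equation}\label{eq:D}
D_0=Z_3^\dagger(S_{33}+Z_3Z_3^\dagger)^+Z_3,\qquad
D_r=Z_{23}^\dagger(S_2+Z_{23}Z_{23}^\dagger)^+Z_{23},
\end{equation}
and $\dim\V_0$, $\dim\V_r$ are the ranks of the matrices in parentheses. If $q=0$, then $D_0=0$.

The two ends of the chain are invariant under $\mathcal L$. The whole chain is invariant under the subgroup $\mathcal L_0$ in which $G$ is upper triangular.

\subsection{The MIS for every sample size}

\begin{thm}\label{thm:mis}
For all $N$, $t$, $r$ and $K\ge M$, a MIS with respect to $\mathcal L$ is
\begin{equation}\label{eq:mis}
\big(D_0,\;D_r,\;\dim\V_0,\;\dim\V_r,\;\rank S_c\big).
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:mis}.
\end{IEEEproof}

The three integers are almost surely constant, so from now on ``the MIS'' means $(D_0,D_r)$. When $K-M\ge N$, the MIS of \cite{PartI} is the pair $(T_a,T_b)$ with $T_b=Z_3^\dagger S_{33}^{-1}Z_3$ and $T_a+T_b=Z_{23}^\dagger S_2^{-1}Z_{23}$. By the matrix inversion lemma,
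\begin{equation}
D_0=I-(I+T_b)^{-1},\qquad D_r=I-(I+T_a+T_b)^{-1},
\end{equation}
so the two statistics are then equivalent.

\section{Statistical Characterization of the MIS}\label{sec:law}

An element of $\mathcal L_0$ carries any parameter $(B,B_t,R)$ to a \emph{whitened} parameter $(\Theta,0,I)$ with $\Theta^\dagger\Theta=\Tp$. Indeed, take $G$ upper triangular with $GRG^\dagger=I$. Then $G_{22}^\dagger G_{22}=R_{2.3}^{-1}$ and $\Theta=G_{22}B$, and $F$ removes the interference. Hence every function of the chain is CFAR, and its power need only be studied at whitened parameters. We list the rows of $\Theta$ in the numbering of the signal rows.

For a $\nu\times\nu$ matrix $A$ and an integer $k\ge0$, define
\begin{equation}\label{eq:p}
p_k(A)=\frac{\E|\det(\Gamma+A)|^{2k}}{\E|\det\Gamma|^{2k}},\qquad
f_{k,\nu}(x)=\sum_{j=0}^k\binom kj\frac{x^j}{(\nu)_j},
\end{equation}
where $\Gamma$ has independent $\mathcal{CN}(0,1)$ entries.

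\begin{prop}\label{prop:lr}
Let $0=i_0<i_1<\dots<i_h\le r$ with $q+i_h\le K$. Under $\mathcal H_0$ the chain $(\V_{i_0},\dots,\V_{i_h})$ has the $\mathcal U(K)$-invariant law. Its likelihood ratio at $\Theta$ is
\begin{equation}\label{eq:lr}
\prod_{j=1}^h\exp\!\big(-\|\Theta_j(I-\Pi_{i_j})\|^2\big)\;p_{K-q-i_j}(\Theta_jW_j^\dagger).
\end{equation}
Here $\Theta_j$ consists of rows $i_{j-1}+1,\dots,i_j$ of $\Theta$, and the rows of $W_j$ are an orthonormal basis of $\V_{i_j}\cap\V_{i_{j-1}}^\perp$.

The function $p_k(A)$ is a symmetric polynomial with nonnegative coefficients in the eigenvalues of $AA^\dagger$. It equals $f_{k,\nu}(\|A\|^2)$ when $\rank A\le1$.
\end{prop}
\begin{IEEEproof}
See Appendix~\ref{app:lr}.
\end{IEEEproof}

If $K\le n$, then $D_r=I$ almost surely, and the law of the MIS is the same under both hypotheses.

If $K>n$, we represent the null law by a Haar-distributed $Q\in\mathcal U(K)$ whose first $q+i$ rows span $\V_i$. Let $W$ consist of rows $q+1,\dots,n$ of $Q$, and $V$ of its last $m$ rows. Write $w$ and $\theta$ for the last rows of $W$ and $\Theta$, and $W'$ and $\Theta'$ for their other rows. The likelihood ratios of $(\V_0,\V_r)$ and, for $r\ge2$, of $(\V_0,\V_{r-1},\V_r)$ are
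\begin{align}
\bar\Lambda_\Theta&=e^{-\|\Theta V^\dagger\|^2}\,p_m(\Theta W^\dagger),\label{eq:Lbar}\\
\Lambda_\Theta&=e^{-\|\Theta V^\dagger\|^2}\,e^{-\|\Theta'w^\dagger\|^2}\,p_{m+1}(\Theta'W'^\dagger)\,p_m(\theta w^\dagger).\label{eq:L}
\end{align}
By conditional expectation, $\bar\Lambda_\Theta$ is the average of $\Lambda_\Theta$ over the rotations $W\mapsto UW$, $U\in\mathcal U(r)$.

We have $\|\Theta V^\dagger\|^2=\Tr[\Tp(I-D_r)]$, and $p_m(\Theta W^\dagger)$ depends only on the eigenvalues of $\Tp(D_r-D_0)$. So \eqref{eq:Lbar} is the likelihood ratio of the MIS. Likewise, \eqref{eq:L} is that of $(D_0,D_{r-1},D_r)$. The factors of \eqref{eq:lr} are forms of the noncentral matrix beta density \cite{James,Diaz}; a real analogue with $M=1$ and $q=0$ appears in \cite{GKS}.

\section{The Power Lost by the MIS}\label{sec:loss}

\subsection{Uniform improvement over a range of SINR}

Let $T\ne0$ be positive semidefinite. Along the ray of matrices $\Tp$ proportional to $T$, the derivative of \eqref{eq:Lbar} at the origin is an increasing affine function of
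\begin{equation}\label{eq:local}
\Tr\big[T\big((m+r)D_r-mD_0\big)\big].
\end{equation}
We call a detector \emph{locally best} if, for some such $T$, it almost surely equals the indicator that \eqref{eq:local} exceeds a threshold. For $T=I$ this is the complex version of the test in \cite{Kariya}.

\begin{thm}\label{thm:dom}
Let $J<N$, $r\ge2$ and $K-M\ge N-t$. Let $\varphi$ be any detector that is a function of the MIS, with $P_{fa}=\alpha$, and let $0<\delta_1<\infty$.
\begin{itemize}
\item[(a)] For every $\delta_0\in(0,\delta_1]$ there are $\varepsilon>0$ and a CFAR detector $\psi$ with $P_{fa}=\alpha$, depending only on $(D_0,D_{r-1},D_r)$, such that
\begin{equation}\label{eq:gain}
P_d(\psi)\ge P_d(\varphi)+\varepsilon\delta\qquad\text{for all }(B,B_t,R)\text{ with }\delta_0\le\delta\le\delta_1 .
\end{equation}
\item[(b)] If $\varphi$ is not locally best, the same holds with $\delta_0=0$. If $\varphi$ is locally best, no detector of level $\alpha$ satisfies \eqref{eq:gain} with $\delta_0=0$ and $\varepsilon>0$.
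\end{itemize}
\end{thm}
\begin{IEEEproof}
See Appendices~\ref{app:tools} and \ref{app:dom}.
\end{IEEEproof}

We note three consequences.
\begin{itemize}
\item The theorem covers every detector in \cite{PartII}. It also covers detectors that are admissible among invariant ones, such as the Neyman--Pearson test based on the MIS for a known $\Tp$.
\item No function of the MIS maximizes the worst-case $P_d$ at a given SINR, or over a compact range of SINR.
\item The only information added to the MIS is the rank-one matrix $D_r-D_{r-1}$.
\end{itemize}

\subsection{Worst-case detection for every sample size}

Fix a positive semidefinite $M\times M$ matrix $T$ of rank $\rho$, with $1\le\rho\le r$. Let
\begin{equation}
\beta(T)=\sup_\psi\;\inf\{P_d(\psi):\Tp=T\},
\end{equation}
where $\psi$ ranges over all detectors of level $\alpha$. Let $\beta_{\rm MIS}(T)$ be the same supremum over functions of the MIS.

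\begin{thm}\label{thm:maximin}
Let $J<N$ and $K>M$. Then
\begin{equation}
\beta_{\rm MIS}(T)=\beta(T)\quad\Longleftrightarrow\quad r=1\ \text{ or }\ K\le N-t-\rho+1 .
\end{equation}
If $K\le N-t-\rho+1$, both values are $\alpha$. Whenever the values differ, some CFAR detector has worst-case $P_d$ greater than $\beta_{\rm MIS}(T)$.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:maximin}.
\end{IEEEproof}

Thus a guaranteed $P_d>\alpha$ against a signal of rank $\rho$ requires exactly $N-t-\rho+2$ samples. Detectors based on the MIS require $N-t+1$.

\section{The MIS in Special Cases}\label{sec:special}

\subsection{Point-like and range-spread targets with one steering vector}

Here $r=1$. By Theorem~\ref{thm:maximin} the MIS loses nothing in the worst case, whatever $M$ and $t$ are. This covers the problem of \cite{Bose}.

\subsection{Adaptive vector subspace detection}

Let $M=1$, $r\ge2$, $J<N$ and $K>N-t$, as in \cite{Raghavan,DeMaio}. The MIS is a pair of scalars, and Theorem~\ref{thm:dom} shows that a third scalar always helps. The GLRT rejects when $D_r-D_0>\eta(1-D_0)$. It is locally best only for $\eta=r/(m+r)$. For every other $\eta\in(0,1)$ and every finite $\delta_1$, it is therefore strictly outperformed on the whole range $0<\delta\le\delta_1$.

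\subsection{A single training vector}

Let $t=0$, $N=K\ge3$, $r=M=K-1$ and $\Tp=\tau I$. Every function of the MIS has $P_d=P_{fa}$.

Let $\xi$ be the squared modulus of the last coordinate of a unit normal to the hyperplane $\V_{r-1}$. Under $\mathcal H_0$ we have $\Pr(\xi>x)=(1-x)^{K-1}$. Under $\mathcal H_1$, rotating the first $M$ coordinates shows that the law of $\xi$ depends only on $\tau$. As $\tau\to\infty$, the span of the first $r-1$ whitened signal rows tends to a hyperplane of $\C^M$. Its orthogonal complement in $\C^K$ has dimension two and contains the last coordinate axis. The signal-free row makes the limiting normal isotropic in this complement, so $\xi$ becomes uniform on $[0,1]$.

The CFAR detector that rejects for large $\xi$ therefore has $P_d\to\alpha^{1/(K-1)}$. For $K=64$ and $\alpha=10^{-4}$ this limit is about $0.86$, against $10^{-4}$ for the MIS. It tends to one as $K$ grows.

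\section{Conclusions}\label{sec:end}

We obtained the MIS of the I-GMANOVA model and its likelihood ratio for every sample size. When $J<N$, the MIS preserves worst-case performance only for one steering vector, or when no detector can guarantee anything. For $r\ge2$ and $K-M\ge N-t$, each detector based on it can be uniformly improved on any compact range of SINR, without giving up the CFAR property.

Some questions are not settled here. Theorem~\ref{thm:dom} is an existence result and gives no estimate of $\varepsilon$. The better detector depends on $\delta_1$, so we do not claim inadmissibility over unbounded SINR. For $N-t<K<N-t+M$ we prove the improvement at each fixed $\Tp$, but not over ranges. Our results on power use a signal-free channel and do not address $J=N$.

\appendices

\section{Derivation of the Maximal Invariant Statistic}\label{app:mis}

The map $Z\mapsto GZ+[F\;\,0]$ preserves $\V_0$, $\V_r$ and $\rank Z_{c,\perp}$. So \eqref{eq:mis} is invariant.

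For maximality, let $Z$ and $\bar Z$ give the same value of \eqref{eq:mis}. We may multiply $\bar Z_{c,\perp}$ on the right by a unitary matrix, because this does not change $(\bar Z_c,\bar S_c)$.

Stack orthonormal bases of $\V_0$ and of $\V_r\cap\V_0^\perp$ into a matrix $[Y_c\;\,Y_\perp]$, where $Y_c$ has $M$ columns. Do the same for $\bar Z$. The two row blocks of $Y_c$ have column Gram matrices $D_0$ and $D_r-D_0$. Matrices of equal size with equal column Gram matrices differ by a left unitary factor, so the bases can be chosen with $\bar Y_c=Y_c$. Then
\[
\bar Y_\perp\bar Y_\perp^\dagger=I-Y_cY_c^\dagger=Y_\perp Y_\perp^\dagger .
\]
After a right rotation of $\bar Z_{c,\perp}$ we therefore have $\bar Y_\perp=Y_\perp$. Hence $\bar\V_0=\V_0$ and $\bar\V_r=\V_r$.

The row spaces of $Z_{c,\perp}$ and $\bar Z_{c,\perp}$ have equal dimension and contain that of $Y_\perp$. A second right rotation, fixing the row space of $Y_\perp$ pointwise, makes them equal. Now the space $\mathcal W=\operatorname{row}(Z)+\C^M$ is also the same for $Z$ and $\bar Z$.

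For either matrix, row blocks $3$, $2$ and $1$ span $\V_0$, $\V_r/\V_0$ and $\mathcal W/(\V_r+\C^M)$, respectively. Two spanning lists of equal length in a vector space are related by an invertible matrix. This gives invertible $G_{33}$, $G_{22}$ and $G_{11}$. The remainders in blocks $2$ and $1$ lie in $\V_0$ and $\V_r+\C^M$, and they supply the off-diagonal blocks of $G$ and the matrix $F$. Thus $\bar Z=GZ+[F\;\,0]$. \hfill$\blacksquare$

\section{Derivation of the Likelihood Ratios}\label{app:lr}

Let $Y\in\C^{\nu\times L}$, $\nu\le L$, have independent complex Gaussian entries of unit variance and mean $\Theta$. Write $Y=AW$, where $W$ is an orthonormal basis of its row space $\V$. Lebesgue measure is proportional to $|\det A|^{2(L-\nu)}\,dA\,d\V$, with $d\V$ the invariant measure. This is the linear Blaschke--Petkantschin formula. It follows from unitary invariance and the Jacobian of $(A,E)\mapsto A[I\;\,E]$. Moreover,
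\[
\|Y-\Theta\|^2=\|A-\Theta W^\dagger\|^2+\|\Theta(I-W^\dagger W)\|^2 .
\]
Integrating over $A$ shows that $\V$ has density $\exp(-\|\Theta(I-W^\dagger W)\|^2)\,p_{L-\nu}(\Theta W^\dagger)$.

At a whitened parameter the rows of $Z$ are independent and $\V_0$ is uniform. Given the rows that span $\V_{i_{j-1}}$, apply the formula to the next block of rows projected onto $\V_{i_{j-1}}^\perp$. Here $L-\nu=K-q-i_j$. The product of these conditional densities is \eqref{eq:lr}.

The function $p_k$ is invariant under left and right unitary factors, so take $A=\operatorname{diag}(a_1,\dots,a_\nu)$ and expand $\det(\Gamma+A)^k$ in monomials of the $a_i$. The coefficients of distinct monomials have different degrees in some row of $\Gamma$. They are orthogonal, by phase invariance of that row. So $p_k$ is a polynomial in the $|a_i|^2$ with nonnegative coefficients.

Finally, let $A=\operatorname{diag}(\sqrt x,0,\dots,0)$. The vector $\gamma$ of cofactors of the first column is isotropic and independent of that column. Given $\gamma$, the expectation in the numerator of \eqref{eq:p} is
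\[
k!\,\|\gamma\|^{2k}\sum_{j=0}^k\binom kj\frac1{j!}\Big(\frac{x|\gamma_1|^2}{\|\gamma\|^2}\Big)^j .
\]
The ratio $|\gamma_1|^2/\|\gamma\|^2$ is independent of $\|\gamma\|$ and has $j$th moment $j!/(\nu)_j$. This gives $f_{k,\nu}(x)$. \hfill$\blacksquare$

\section{Reduction to an Integral Equation}\label{app:tools}

We use the Hunt--Stein theorem in the following form \cite[Secs.~6.5 and 8.5]{Lehmann}, \cite{Bondar}. If a solvable Lie group acts continuously and preserves a dominated model, then every test has an invariant counterpart whose expectation, at each parameter, lies between the infimum and the supremum of the expectation of the original test over the orbit of that parameter.

\begin{lem}\label{lem:HS}
Suppose that a detector of level $\alpha$ satisfies a lower bound on $P_d$ that depends only on $\Tp$. Then so does a function of $(\V_0,\V_1,\dots,\V_r)$ of level $\alpha$.
\end{lem}
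\begin{IEEEproof}
The group $\mathcal L_0$ is solvable and preserves $\Tp$, so we may assume that the detector is $\mathcal L_0$-invariant. It is then enough to consider whitened parameters. There the first $t$ rows are independent of the others and have a fixed law, so we integrate them out. What remains is invariant under upper triangular matrices. It is therefore a function of the spans of the last $1,2,\dots,n$ rows. Given $(\V_0,\dots,\V_r)$, the spans inside $\V_0$ have a law that does not depend on $\Theta$, and we integrate them out too.
\end{IEEEproof}

In the next lemma, $\mathcal S$ is a statistic of the Haar matrix $Q$, and $\Psi$ is the set of detectors based on $\mathcal S$ with $\E_0\psi=\alpha$.

\begin{lem}\label{lem:sep}
Let $\Omega$ be a compact metric space. Let $g_\omega$, $\omega\in\Omega$, be real functions of $\mathcal S$ that are jointly continuous in $(\omega,Q)$. Let $\varphi\in\Psi$, and suppose that no $\psi\in\Psi$ has $\min_\omega\E_0[(\psi-\varphi)g_\omega]>0$.
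\begin{itemize}
\item[(i)] There are a probability measure $\pi$ on $\Omega$ and a constant $c$ such that, with $\Phi=\int g_\omega\,d\pi$, almost surely $\varphi=1$ on $\{\Phi>c\}$ and $\varphi=0$ on $\{\Phi<c\}$.
\item[(ii)] Let $K>n$, and let $\bar\Phi$ be the average of $\Phi$ over the rotations $W\mapsto UW$. Suppose that $\varphi$ is a function of the MIS and that $\Phi$ is real analytic and not constant. Then $\bar\Phi$ takes values on both sides of $c$, and
\begin{equation}\label{eq:key}
\bar\Phi(Q)=c\quad\Longrightarrow\quad\Phi(Q)=c .
\end{equation}
Also, $\varphi$ is almost surely the indicator of $\{\bar\Phi>c\}$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
(i) The functions $\omega\mapsto\E_0[(\psi-\varphi)g_\omega]$ form a convex subset of $C(\Omega)$. It misses the open cone of strictly positive functions. The Hahn--Banach and Riesz theorems give $\pi$ with $\E_0[(\psi-\varphi)\Phi]\le0$ for all $\psi\in\Psi$. The necessity part of the Neyman--Pearson lemma gives the form of $\varphi$.

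(ii) Suppose that a rotation of $W$ maps a point of $\{\Phi>c\}$ into $\{\Phi<c\}$. Then it does so on an open set. This is impossible, since rotations do not change $\varphi$. So on each rotation orbit either $\Phi\ge c$ throughout or $\Phi\le c$ throughout. This proves \eqref{eq:key}, and shows that $\bar\Phi-c$ has the sign of $\Phi-c$ wherever the latter is nonzero. The set $\{\Phi=c\}$ is null by analyticity. Since $0<\alpha<1$, both signs occur.
\end{IEEEproof}

\section{Proof of the Uniform Improvement}\label{app:dom}

We first show that a two-dimensional version of \eqref{eq:key} has no solution. We then reduce the general case to it. In this appendix $m\ge M\ge1$, and
\[
f_0=f_{m,r},\qquad f_1=f_{m+1,r-1},\qquad f_2=f_{m,1}.
\]
These polynomials have positive coefficients, constant term one, and degrees $m$, $m+1$ and $m$.

\subsection{The two-dimensional equation}

\begin{lem}\label{lem:rigid}
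Write $d=d_1+d_2$. Let $\mu$ be a positive measure on a bounded subset of $\{d_1\ge0,\ d_2\ge0,\ d>0\}$, such that $d$ has a finite, positive integral. Let $\kappa\ge0$, let $\kappa_0$ be real, and let $L$ be an affine function. Define the entire functions
\begin{align*}
\bar E(y,s)&=\kappa_0+\kappa\Big(\frac mr s-y\Big)+\int\big[e^{-yd}f_0(sd)-1\big]\,\mathrm d\mu,\\
E(y,s,u)&=L(y,s,u)+\int\big[e^{-yd+ud_1}f_1((s+u)d_1)f_2(-ud_2)-1\big]\,\mathrm d\mu .
\end{align*}
Suppose that $\bar E(y_0,0)=0$ for a real $y_0$. Let $s(y)$ be the analytic solution of $\bar E(y,s)=0$ with $s(y_0)=0$. Then $E(y,s(y),u)$ is not identically zero.
\end{lem}

The solution exists and has $s'(y_0)>0$, because $\partial_s\bar E>0>\partial_y\bar E$ at $(y_0,0)$. The idea of the proof is that $E\equiv0$ forces $s(y)$ to be algebraic, whereas $\bar E\equiv0$ forbids this.

\begin{IEEEproof}
Suppose that $E(y,s(y),u)\equiv0$. Let $b>0$ be the maximum of $d$ on the support of $\mu$. Let $\mu_1$ be the restriction of $\mu$ to $\{d\ge b/3\}$, which is a finite measure.

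As $x\to+\infty$, the polynomial $\bar E(-x,s)/\int e^{xd}\,\mathrm d\mu_1$ in $s$ converges coefficientwise to $f_0(bs)$. Both have degree $m$. Hence
\begin{equation}\label{eq:bounded}
\text{all complex roots of }\bar E(-x,\cdot)\text{ stay bounded as }x\to+\infty .
\end{equation}

\emph{Step 1: the point $(b,0)$ belongs to the support of $\mu$.}
The germ $s(y)$ is a root of a polynomial with entire coefficients. It therefore continues analytically along every path that avoids a certain discrete set, and both identities persist under continuation. So, along a sequence $x\to+\infty$, there are complex numbers $s_x$ with $\bar E(-x,s_x)=0$ and $E(-x,s_x,u)=0$ for all $u$. They are bounded by \eqref{eq:bounded}.

Suppose that $(b,0)$ is not in the support. By compactness, for a small $\eta\in(0,1)$ every maximizer of $d+\eta d_1$ on the support has $d_2>0$. Let $\lambda\ge b$ be the maximum. Choose $\sigma\in(0,b/3)$ so that $d_2\ge\sigma$ on the part $\mathcal A$ of the support where $d+\eta d_1>\lambda-\sigma$.

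Take $u=\eta x$. On $\mathcal A$ we have $(-1)^mf_2(-ud_2)\ge1$ for large $x$. Also,
\[
f_1((s_x+u)d_1)=(1+o(1))f_1(ud_1)
\]
uniformly, and $f_1(ud_1)\ge1$. So $\mathcal A$ contributes at least a positive constant times $e^{(\lambda-\sigma/2)x}$ to the real part of $(-1)^mE(-x,s_x,\eta x)$. All other terms are bounded by a polynomial in $x$ times $e^{(\lambda-\sigma)x}$. (Near the origin, the integrand carries a factor $d$, which is integrable.) This contradicts $E=0$.

\emph{Step 2: a sequence of concentrated measures.}
For $u>0$, let $\Xi(u)$ be the mass of $e^{-y_0d+ud_1}\mu_1$, and let $\E_u$ be expectation under the normalized measure. Put
\[
a_u=\E_u[d_1]=(\log\Xi)'(u).
\]
By Step 1, $a_u$ increases to $b$, and $\Xi(u)\ge e^{2bu/3}$ for large $u$.

The increments of $a_u$ over the intervals $[j^2,(j+3)^2]$ are summable in $j$. Hence, for infinitely many $j$, the increment is at most $1/j$. For such $j$ and every $u\in I_j=[(j+1)^2,(j+1)^2+1]$,
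\[
\log\E_u\, e^{\pm j(d_1-a_u)}=\int_u^{u\pm j}(a_v-a_u)\,\mathrm dv\le1 .
\]
Since $j\sim\sqrt u$, Markov's inequality shows that the event
\begin{equation}\label{eq:bad}
\mathcal B_u=\{|d_1-a_u|>u^{-1/3}\}
\end{equation}
has probability smaller than every power of $1/u$.

Next, define
\[
\chi_k(u)=\Xi(u)\,\E_u\big[d_1^kf_2(-ud_2)\big],\qquad 0\le k\le m+1 .
\]
Taylor's formula for the polynomial $u\mapsto f_2(-ud_2)$, whose value at zero is one, gives
\[
e^{ud_1}=\sum_{k=0}^m\frac{(-u)^k}{k!}(\partial_u-d_1)^k\big[e^{ud_1}f_2(-ud_2)\big].
\]
Integrating against $e^{-y_0d}\mu_1$ expresses $\Xi$ as a linear combination of derivatives of $\chi_0,\dots,\chi_m$. The coefficients are polynomials in $u$ of degree at most $m$. Multiply by a translate of a fixed nonnegative smooth bump supported in $I_j$, and integrate by parts. As $\Xi$ varies on $I_j$ by a factor of at most $e^b$, we find $u\in I_j$ with
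\begin{equation}\label{eq:lower}
\max_k|\chi_k(u)|\ge c_1u^{-m}\,\Xi(u),
\end{equation}
where $c_1>0$ does not depend on $j$. From now on, $u\to\infty$ along these points.

\emph{Step 3: $s(y)$ is algebraic.}
Put $\zeta=a_u-d$ and
\[
H_u(x,s)=\E_u\big[e^{x\zeta}f_1((s+u)d_1)f_2(-ud_2)\big].
\]
For bounded $x$ and $s$,
\[
E(y_0+x,s,u)=e^{-xa_u}\,\Xi(u)\,H_u(x,s)+O(e^{bu/2}).
\]
Therefore, for $x$ near zero,
\begin{equation}\label{eq:oncurve}
H_u(x,s(y_0+x))=O(e^{-bu/6}).
\end{equation}

Fix the even integer $\ell=12m+6$. Let $P_u(x,s)$ be the Taylor polynomial of $H_u$ of degree $\ell$ in $x$. It has degree at most $m+1$ in $s$. Let $|P_u|$ be the largest modulus of its coefficients. In the basis $(s+u)^k$, the coefficients of $P_u(0,s)$ are fixed positive multiples of $\chi_k(u)/\Xi(u)$. Changing to the basis $s^k$ costs a factor $O(u^{m+1})$. So \eqref{eq:lower} gives
\begin{equation}\label{eq:norm}
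|P_u|\ge c_2u^{-2m-1},\qquad c_2>0 .
\end{equation}

We claim that $H_u-P_u=o(|P_u|)$ uniformly for $|x|,|s|\le1$. Put
\[
\gamma_i=\E_u\big[|\zeta|^if_1(ud_1)\,|f_2(-ud_2)|\big].
\]
Since $\zeta$ is bounded, the Taylor remainder is $O(\gamma_{\ell+1})$. To bound $\gamma_\ell$, split the expectation into three parts.
\begin{itemize}
\item The event $\mathcal B_u$ in \eqref{eq:bad} contributes less than every power of $1/u$.
\item Outside $\mathcal B_u$, where $d_2\le u^{-1/3}$, we have $|\zeta|\le2u^{-1/3}$. This part contributes $O(u^{2m+1-\ell/3})=O(u^{-2m-1})$.
\item On the remaining part, $ud_2>u^{2/3}$. For large $u$, the quantity $\zeta^\ell f_1(ud_1)f_2(-ud_2)$ does not change sign there.
\end{itemize}
The full expectation of this last quantity is $\ell!$ times the coefficient of $x^\ell s^0$ in $P_u$. Together with \eqref{eq:norm}, this gives
\[
\gamma_\ell\le\ell!\,|P_u|+O(u^{-2m-1})=O(|P_u|).
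\]
Since $d_2\le b-d_1$, outside $\mathcal B_u$ we have $|\zeta|\le2u^{-1/3}+b-a_u$, which tends to zero. Thus $\gamma_{\ell+1}=o(|P_u|)$, and the claim follows.

A subsequence of $P_u/|P_u|$ converges to a nonzero polynomial $P$. By the claim, \eqref{eq:oncurve} and \eqref{eq:norm}, we have $P(x,s(y_0+x))=0$ for $x$ near zero. So $s(y)$ is algebraic.

\emph{Step 4: contradiction.}
Continue $s(y)$ to a neighborhood of infinity, where it is a convergent Puiseux series. It still satisfies $\bar E(y,s(y))=0$. By \eqref{eq:bounded} it is bounded along the negative real axis. So the series has no positive powers of $y$, and it is also bounded along the positive real axis. Dominated convergence gives, as $y\to+\infty$,
\[
0=\bar E(y,s(y))=\bar E(y,0)+\kappa\frac mr s(y)+o(1).
\]
But $\bar E(y,0)$ is strictly decreasing and vanishes at $y_0$, which rules this out when $\kappa=0$. When $\kappa>0$ it tends to $-\infty$, which rules it out as well.
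\end{IEEEproof}

\subsection{Existence of the better detector}

Let $0\le\delta_0\le\delta_1$. Take $\mathcal S=(D_0,D_{r-1},D_r)$ and
\[
\Omega=[\delta_0,\delta_1]\times\{\Theta\in\C^{r\times M}:\|\Theta\|=1\},\qquad
g_{\delta,\Theta}=\frac{\Lambda_{\sqrt\delta\,\Theta}-1}{\delta}.
\]
The numerator is entire in $\delta$ and vanishes at zero, so $g$ extends continuously to $\delta=0$. For $\psi\in\Psi$, inequality \eqref{eq:gain} is equivalent to $\E_0[(\psi-\varphi)g_\omega]\ge\varepsilon$ on $\Omega$. Suppose that no such $\psi$ and $\varepsilon>0$ exist. Take $\pi$, $c$ and $\Phi$ from Lemma~\ref{lem:sep}. We show that $\pi$ is concentrated on $\{\delta=0\}$.

Let $X$ be the upper left $n\times M$ block of $Q$. Since $m\ge M$, it ranges over all matrices of operator norm at most one. We have $\|\Theta V^\dagger\|^2=\|\Theta\|^2-\|\Theta X^\dagger\|^2$. So \eqref{eq:Lbar} and \eqref{eq:L} express $\bar\Phi$ and $\Phi$ as functions of $X$, and these expressions are real analytic on all of $\C^{n\times M}$.

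Let $\mathcal N$ be the set of $X$ with $\Theta X^\dagger=0$ for $\pi$-almost all $\Theta$. It is a proper complex subspace, and $\bar\Phi=\bar\Phi(0)$ on it. For $X\notin\mathcal N$, Proposition~\ref{prop:lr} shows that $\bar\Phi(\sqrt\tau X)-\bar\Phi(0)$ is a power series in $\tau$ with nonnegative coefficients and a positive linear term. In particular $\Phi$ is not constant, Lemma~\ref{lem:sep}(ii) applies, and $c>\bar\Phi(0)$.

It follows that $\{X\in\C^{n\times M}:\bar\Phi(X)=c\}$ is an analytic radial graph over the unit sphere minus $\mathcal N$. This graph is connected, because $\mathcal N$ has real codimension at least two. It meets the open operator-norm ball, because $\bar\Phi$ takes values on both sides of $c$ there. By \eqref{eq:key} and analytic continuation,
\begin{equation}\label{eq:global}
\bar\Phi(X)=c\quad\Longrightarrow\quad\Phi(X)=c\qquad\text{for all }X\in\C^{n\times M}.
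\end{equation}

Suppose that $\pi\{\delta>0\}>0$. Choose a unit vector $v\in\C^M$ with $\pi\{\delta>0,\ \Theta v^\dagger\ne0\}>0$. Let rows $1$, $q+1$ and $n$ of $X$ be $\sqrt{x_0}\,v$, $\sqrt{x_1}\,v$ and $\sqrt{x_2}\,v$, with $x_i\ge0$, and let the other rows vanish. These three rows are distinct because $q\ge1$ and $r\ge2$. Put
\[
s=x_1+x_2,\qquad y=-x_0-s,\qquad u=-x_2,\qquad d_1=\delta\|\Theta'v^\dagger\|^2,\qquad d_2=\delta|\theta v^\dagger|^2 .
\]
Let $\mu$ be the image under $(d_1,d_2)$ of the measure $\delta^{-1}e^{-\delta}\pi$ restricted to $\{d>0\}$. All arguments of the functions $p_k$ in \eqref{eq:Lbar} and \eqref{eq:L} now have rank at most one. Hence
\[
\bar\Lambda_{\sqrt\delta\,\Theta}=e^{-\delta}e^{-yd}f_0(sd),\qquad
\Lambda_{\sqrt\delta\,\Theta}=e^{-\delta}e^{-yd+ud_1}f_1((s+u)d_1)f_2(-ud_2).
\]
So $\bar\Phi-c$ and $\Phi-c$ have the forms $\bar E$ and $E$ of Lemma~\ref{lem:rigid}, with $\kappa=\int_{\{\delta=0\}}\|\Theta v^\dagger\|^2\,\mathrm d\pi$.

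We have $\bar E(0,0)<0$, and $\bar E(y,0)\to\infty$ as $y\to-\infty$. So $\bar E(y_0,0)=0$ for some $y_0<0$. For $y$ slightly larger than $y_0$, both $s(y)$ and $-y-s(y)$ are positive. Then \eqref{eq:global} gives $E(y,s(y),u)=0$ for all $u\in[-s(y),0]$. By analyticity this holds identically, contrary to Lemma~\ref{lem:rigid}.

Thus $\pi$ is concentrated on $\{\delta=0\}$. This is impossible when $\delta_0>0$, which proves (a). When $\delta_0=0$, put $T=\int\Theta^\dagger\Theta\,\mathrm d\pi$. Since $p_m(A)=1+(m/r)\|A\|^2+O(\|A\|^4)$ for $r\times r$ matrices,
\[
\bar\Phi=\frac1r\Tr\big[T\big((m+r)D_r-mD_0\big)\big]-1 .
\]
By Lemma~\ref{lem:sep}(ii), $\varphi$ is locally best. This proves the first half of (b).

\subsection{Locally best detectors}

This is the local minimax argument of \cite{GK,Giri,Kariya}. Let $\varphi$ be locally best for $T$, and suppose that a detector $\psi$ of level $\alpha$ satisfies \eqref{eq:gain} with $\delta_0=0$. By Lemma~\ref{lem:HS} we may take $\psi$ to be a function of $(\V_0,\dots,\V_r)$. Letting $\delta\to0$ gives $\E_0\psi=\alpha$.

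Let row $i$ of $\Theta$ be $\sqrt\delta\,v$ with $\|v\|=1$, and let the other rows vanish. Put $k_i=m+r-i$. The derivative at $\delta=0$ of the likelihood ratio \eqref{eq:lr} of the full chain is
\[
g_{i,v}=v\big[(k_i+1)D_i-k_iD_{i-1}\big]v^\dagger-1 .
\]
So \eqref{eq:gain} gives $\E_0[(\psi-\varphi)g_{i,v}]\ge\varepsilon$. The sum $\sum_{i=1}^r g_{i,v}/(k_i(k_i+1))$ telescopes to $v[D_r/m-D_0/(m+r)]v^\dagger$ plus a constant. Summing over a spectral decomposition of $T$, we see that $\psi-\varphi$ has a positive inner product with \eqref{eq:local}. This contradicts the Neyman--Pearson lemma and completes the proof of Theorem~\ref{thm:dom}. \hfill$\blacksquare$

\section{Proof of the Worst-Case Classification}\label{app:maximin}

Let $\Omega=\{\Theta\in\C^{r\times M}:\Theta^\dagger\Theta=T\}$. Since $K>M$, we can fix a unit vector $e\in\C^K$ orthogonal to $\C^M$. Four cases cover all possibilities.

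\emph{Case 1: $r=1$.} The full chain is $(\V_0,\V_1)$. If $K>n$, the MIS is sufficient for it by \eqref{eq:Lbar}. If $K\le n$, its law does not depend on $\Theta$. Either way, Lemma~\ref{lem:HS} gives $\beta=\beta_{\rm MIS}$.

\emph{Case 2: $K\le n-\rho+1$.} Choose $\Theta\in\Omega$ whose first $r-\rho$ rows vanish. Then $(\V_0,\dots,\V_{r-\rho})$ has its null law. For $i>r-\rho$ we have $q+i\ge K$, so $\V_i=\C^K$ almost surely. Thus the whole chain has its null law. Lemma~\ref{lem:HS} gives $\beta=\beta_{\rm MIS}=\alpha$.

\emph{Case 3: $n-\rho+2\le K\le n$.} Here $\beta_{\rm MIS}=\alpha$. Put $i=K-q-1$, so that $r-\rho<i<r$. For $\Theta\in\Omega$, the matrix $\Theta_1$ of its first $i$ rows is nonzero, because fewer than $\rho$ rows remain. By \eqref{eq:lr}, the likelihood ratio of $\mathcal S=(\V_0,\V_i)$ is
\[
g_\Theta=\exp(-\|\Theta_1v_K^\dagger\|^2)\,p_1(\Theta_1W_1^\dagger),
\]
where $v_K$ is a unit normal to $\V_i$.

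Suppose that no $\psi\in\Psi$ has worst-case $P_d$ above $\alpha$. Lemma~\ref{lem:sep}(i) with $\varphi\equiv\alpha$ shows that some mixture $\int g_\Theta\,\mathrm d\pi$ is constant. Choose a unit $v\in\C^M$ with $\pi\{\Theta_1v^\dagger\ne0\}>0$. Take a frame in which the last row of $W_1$ is $v$ and $v_K=e$, and then exchange these two vectors. The exchange cannot increase the eigenvalues of $\Theta_1W_1^\dagger W_1\Theta_1^\dagger$, so it cannot increase $p_1$. It strictly decreases the exponential whenever $\Theta_1v^\dagger\ne0$. So the mixture is not constant, a contradiction.

\emph{Case 4: $K>n$ and $r\ge2$.} The value $\beta_{\rm MIS}$ is attained by the Neyman--Pearson detector $\varphi$ based on \eqref{eq:Lbar}. Take $\mathcal S=(D_0,D_{r-1},D_r)$, and suppose that no $\psi\in\Psi$ has a larger worst-case $P_d$. Apply Lemma~\ref{lem:sep} with $g_\Theta=\Lambda_\Theta$. The first exponential in \eqref{eq:L} is the same for all $\Theta\in\Omega$, so
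\[
\Phi=e^{-\Tr(VTV^\dagger)}H(W),\qquad \bar\Phi=e^{-\Tr(VTV^\dagger)}\bar H(W).
\]
Here $\bar H(W)=p_m(\Theta W^\dagger)$ for any $\Theta\in\Omega$, and
\[
H(W)=\int e^{-\|\Theta'w^\dagger\|^2}p_{m+1}(\Theta'W'^\dagger)\,p_m(\theta w^\dagger)\,\mathrm d\pi .
\]

We first show that $H=\bar H$ everywhere. Let $v_1$ and $v_K$ be the first and last rows of $Q$. Since $q,m\ge1$, rotations in their span do not change $W$. If $v_1Tv_K^\dagger\ne0$, one such rotation changes $\Tr(VTV^\dagger)$ at a nonzero rate. So $\Phi$ is not constant, and Lemma~\ref{lem:sep}(ii) applies.

The real algebraic set $\{v_1Tv_K^\dagger=0\}$ has codimension at least two in $\mathcal U(K)$. To see this, note that the padded matrix $T$ is not scalar, so its eigenvectors lie in finitely many proper complex subspaces. For any other $v_1$, the equation is a nontrivial complex linear condition on $v_K\in v_1^\perp$. The complement of the set is thus connected and dense, and it contains a point $Q_0$ with $\bar\Phi(Q_0)=c$.

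Every $Q$ near $Q_0$ can now be moved onto $\{\bar\Phi=c\}$ by rotating $v_1$ and $v_K$, with $W$ fixed. By \eqref{eq:key}, $H=\bar H$ near $Q_0$. By analyticity, $H=\bar H$ everywhere.

Finally, choose a unit $v\in\C^M$ with $vTv^\dagger>0$. Let the first row of $W$ be $xv+\sqrt{1-x^2}\,e$, for $0\le x\le1$. Keep the other $r-1$ rows fixed and orthogonal to $v$ and $e$, which is possible because $K\ge r+2$. If the first column of a square matrix $A$ is $xa$ with $a\ne0$, and its other columns are fixed, then \eqref{eq:p} shows that $p_k(A)$ is a polynomial in $x$ of degree exactly $2k$, with a positive leading coefficient.

Hence $\bar H$ has degree $2m$ in $x$. On the other hand, $H$ has degree $2m+2$ if $\pi\{\Theta'v^\dagger\ne0\}>0$, and is constant otherwise. Since $m\ge1$, this contradicts $H=\bar H$.

The better detectors in Cases 3 and 4 are functions of the chain, so they are CFAR. This proves Theorem~\ref{thm:maximin}. \hfill$\blacksquare$

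\end{document}
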